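\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\red}{\mathrm{red}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\Pic}{Pic}

\title[Morsification for hyperelliptic curves]{Morsification and atomic fibers for hyperelliptic curves of arbitrary genus}
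\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Morsification conjecture of Xiao and Reid for every degeneration of hyperelliptic curves that has a local section, with no restriction on the genus, and for every hyperelliptic degeneration of genus at most $34$. The main step is to classify, in every genus, the singular fibers that cannot be split by a hyperelliptic deformation. We also show that each hyperelliptic degeneration splits into such atomic fibers, and that their types are uniquely determined. The classification problem had been treated in genus $2$ by Horikawa and in genus $3$ by Arakawa and Ashikaga.
\end{abstract}

\maketitle

\section{Introduction}
This note is about deforming a singular fiber of a hyperelliptic fibration into fibers that are as simple as possible.

\subsection{Main theorems}
Let $\Delta$ and $S$ be small discs about $0\in\C$, with coordinates $t$ and $s$. A \emph{degeneration} is the germ along $F=f^{-1}(0)$ of a proper holomorphic map $f\colon X\to\Delta$ from a smooth surface, such that $F$ is a singular scheme containing no $(-1)$-curve and the other fibers are smooth connected curves of genus $g\ge2$. A \emph{deformation} of $X$ is a proper flat map $\mc X\to\Delta\times S$ that restricts to $f$ over $s=0$, with $\mc X\to S$ a submersion. Its \emph{pieces} are the germs of the surfaces $X_s$ along their singular fibers, for small $s\ne0$. The deformation \emph{splits} $X$ if these surfaces have at least two singular fibers.

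We call $X$ \emph{Morse} if the only singularity of $F$ is one node, or if $F$ is a multiple of a smooth curve. Recursively, $X$ is \emph{Morsifiable} if it is Morse or is split by a deformation all of whose pieces are Morsifiable. The Morsification conjecture of Xiao and Reid (see \cite{Reid} and the survey \cite{AK}) is the assertion that every degeneration is Morsifiable.

A degeneration or a deformation is \emph{hyperelliptic} if all of its smooth fibers are.

\begin{theorem}\label{Tmorse}
Let $X$ be a hyperelliptic degeneration of genus $g$. Suppose that $F$ has a component of multiplicity one, or that $g\le34$. Then $X$ is Morsifiable.
\end{theorem}

The first hypothesis says that $f$ has a local section. It holds, for instance, if $X$ is given by $y^2=p(x,t)$ with $p$ of odd degree in $x$.

Theorem~\ref{Tmorse} rests on the solution of a second problem. A \emph{hyperelliptic atom} is a hyperelliptic degeneration that is not split by any hyperelliptic deformation. To describe these, let $\iota$ be the hyperelliptic involution of $X$, let $\widehat X$ be the blowup of its isolated fixed points, and put $Y=\widehat X/\iota$. Then $Y\to\Delta$ is a genus zero fibration on a smooth surface, and $\widehat X\to Y$ is branched along a smooth curve $B$. Let $Y_0$ be the central fiber of $Y$.

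\begin{theorem}\label{Tatoms}
A hyperelliptic degeneration is a hyperelliptic atom if and only if either $F$ is irreducible with one node, or the following three conditions hold.
\begin{enumerate}[\upshape(i)]
\item The curve $B\cup Y_0$ has normal crossings.
\item Each component $C$ of $Y_0$ not contained in $B$ has $C^2=-1$ and $B\cdot C\ge4$.
\item No component of $Y_0$ contained in $B$ has self-intersection $-4$.
\end{enumerate}
\end{theorem}

The \emph{type} of an atom satisfying (i)--(iii) is the dual graph of $B\cup Y_0$, labeled to show which components lie in $B$ and the self-intersections of the compact ones. The irreducible one-nodal fibers form one more type.

\begin{theorem}\label{Tsplit}
Every hyperelliptic degeneration $X$ has a hyperelliptic deformation whose pieces are all hyperelliptic atoms. The number of singular fibers of $X_s$ of each type is the same for all such deformations.
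\end{theorem}

The conditions of Theorem~\ref{Tatoms} can be turned into a list.

\begin{construction}\label{Ctree}
Let $\Phi=\sum_v m_v\Phi_v$ be the central fiber, possibly irreducible, of a genus zero fibration of a smooth surface over $\Delta$. Obtain $Y$ by blowing up every node and finitely many smooth points of $\Phi_{\red}$. Call the resulting exceptional curves \emph{edges} and \emph{leaves}, respectively. Let $V_v$ be the strict transform of $\Phi_v$ and put $n_v=-V_v^2$. We require that
\[ n_v\in\{2,6,8,10,\dots\}\quad\text{for all }v.\]
For each edge or leaf $C$ choose an integer $h_C\ge1$. Let $B_{\hor}$ be a disjoint union of discs transversal to $(Y_0)_{\red}$, with $2h_C$ of them on each edge $C$ and $2h_C+1$ on each leaf $C$. Take the double cover of $Y$ branched along $B=B_{\hor}+\sum V_v$, and contract the $(-1)$-curves lying over those $V_v$ with $n_v=2$.

The multiplicity $\mu_C$ of $C$ in $Y_0$ is $m_v+m_w$ for the edge joining $v$ and $w$, and $m_v$ for a leaf on $v$. The genus is given by
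\begin{equation}\label{Egenus}
2g+2=\sum_C\mu_C\,(B_{\hor}\cdot C).
\end{equation}
Since $V_v\cdot Y_0=0$ and $B_{\hor}\cdot C\ge 2$, we have
\begin{equation}\label{Evertex}
\sum_{C\cap V_v\ne\emptyset}\mu_C\,(B_{\hor}\cdot C)\ \ge\ 2m_vn_v.
\end{equation}
\end{construction}

\begin{corollary}\label{Clist}
The hyperelliptic atoms are the hyperelliptic degenerations of the following kinds:
\begin{enumerate}[\upshape(a)]
\item $F$ is irreducible with one node;
\item $F$ consists of two smooth curves of positive genus meeting in two nodes exchanged by $\iota$;
\item $X$ arises from Construction~\ref{Ctree}.
\end{enumerate}
For $g=2,3,4,5$ there are $2,4,4,7$ types, respectively. For $g\le4$ each atom is a stable fiber or twice a smooth curve, and this fails for every $g\ge5$.
\end{corollary}

\begin{proof}
Assume (i)--(iii). If two $(-1)$-curves of $Y_0$ meet, they make up $Y_0$, and we are in case (b). Otherwise each of them meets one or two components of $Y_0$, which lie in $B$. The components in $B$ are pairwise disjoint and have even self-intersection. Contracting the $(-1)$-curves thus gives a fiber $\Phi$ as in (c). Conversely, Construction~\ref{Ctree} yields a relatively minimal surface by Lemma~\ref{Lample}, and (i)--(iii) hold in cases (b) and (c).

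If every $n_v$ is $2$, then either $\Phi$ is irreducible with two leaves, or $\Phi$ has two components and no leaves. In the first case $F$ has one separating node, and there are $\lfloor g/2\rfloor$ types. In the second $F$ is twice a smooth curve, and there is one type for each odd $g$. Case (b) gives $\lfloor(g-1)/2\rfloor$ types.

If some $n_v\ge6$, then $F$ is reducible and non-reduced, and $g\ge5$ by \eqref{Evertex}. Equality forces $m_v=1$ and $n_v=6$, and it forces every $C$ to be an edge meeting $V_v$ with $h_C=1$. The neighbors of $v$ are then ends of $\Phi$, so they have multiplicity one and there are three of them. This is a single type. For $g\ge6$, take for $\Phi$ a reduced chain of three curves, with $h_C=1$ on both edges, and put two leaves with $h_C=1$ and $h_C=g-5$ on the middle curve.
\end{proof}

\subsection{Related work}
\subsubsection{Small genus}
Moishezon \cite{Moi} proved the analog of the Morsification conjecture for elliptic fibrations. Horikawa \cite{Hor} showed that a singular fiber of genus $2$ can be reduced to fibers with one node. Arakawa and Ashikaga \cite{AA2} found obstructions to hyperelliptic splitting and used them to study the hyperelliptic atoms of genus $3$.

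\subsubsection{Higher genus}
The closest earlier work is \cite{AA1}, where Arakawa and Ashikaga perturb the equation of the branch curve so as to reduce a hyperelliptic degeneration of any genus to fibers in certain explicit classes. That reduction does not decide which fibers are atoms. Takamura \cite{Tak} developed a general method of splitting, by what he calls barking deformations. He also showed that in genus at most $5$ every non-Morse degeneration is topologically equivalent to one that splits. In Theorem~\ref{Tmorse} the given complex structure is kept. The local model in our Proposition~\ref{Ppeel} is the simplest of Takamura's barkings.

We do not prove the conjecture for hyperelliptic degenerations of genus at least $35$ that have no local section. By Theorems~\ref{Tmorse} and~\ref{Tsplit}, what is left is the following.

\begin{question}
Suppose that in Construction~\ref{Ctree} the fiber $\Phi$ is non-reduced, and that no component of multiplicity one carries a leaf. Is the resulting degeneration Morsifiable?
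\end{question}

\subsection{Outline of the proofs}
In \S\ref{Sspace} we deform the central fiber of the relative canonical model, together with its involution. The obstruction space is a quotient of the $\iota$-invariant part of $H^1(\mc O)$, which is zero. A hyperelliptic degeneration is therefore an arc in a \emph{smooth} parameter space. Moving the arc shows that an atom contains no $(-2)$-curve. (For the local-to-global principle used here, compare Burns and Wahl \cite{BW}.)

In \S\ref{Satoms} we use the fact that, in the absence of $(-2)$-curves, hyperelliptic deformations of $X$ are the same as deformations of $(Y,B)$. The components of $Y_0$ that must persist are those in $B$ and the $(-1)$-curves. This gives Theorems~\ref{Tatoms} and~\ref{Tsplit}.

To split an atom one has to leave the hyperelliptic locus. In \S\ref{Smorse} we do this along a single reduced component, in such a way that the new fibration is still hyperelliptic near its critical locus. Theorem~\ref{Tsplit} then applies again, and Theorem~\ref{Tmorse} follows by induction on the Euler number.

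\begin{example}
Let $a_1,\dots,a_n$ be distinct, with $n\ge4$ even, and consider
\[ y^2=t\prod_{i=1}^n\bigl((x-a_i)^3-t^3\bigr).\]
The fiber is $F=2\Theta+E_1+\dots+E_n$, where the $E_i$ are elliptic and $\Theta$ is a rational curve fixed pointwise by $\iota$, with $\Theta^2=-n/2$. For $n=4$ the curve $\Theta$ is a $(-2)$-curve, and a hyperelliptic deformation splits $X$. For $n\ge6$ the curve $\Theta$ survives in every hyperelliptic deformation and $X$ is an atom. It is nevertheless Morsifiable by Theorem~\ref{Tmorse}.
\end{example}

\section*{Notation and conventions}
We work with complex analytic spaces. Discs are shrunk when necessary, and in a deformation the singular fibers stay away from $\partial\Delta$. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. The relative canonical model $\ol X$ is obtained by contracting the $(-2)$-curves of $F$. It has rational double points, and we write $\ol F$ for its central fiber. Thus $K_X$ is relatively ample exactly when $X=\ol X$.

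The \emph{Euler number} of $X$ is $e(X)=\chi_{\mathrm{top}}(F)-(2-2g)$. It is positive \cite[III.11]{BHPV}. In any deformation, the Euler numbers of the singular fibers of $X_s$ add up to $e(X)$, because $X_s$ is diffeomorphic to $X$. The $X_s$ are relatively minimal, since a $(-1)$-curve would specialize to a curve on which $K_X$ has negative degree.

We write $B_{\hor}$ for the union of the noncompact components of $B$, and we use the following standard facts about a genus zero fibration $Y\to\Delta$. The curve $(Y_0)_{\red}$ is a tree of smooth rational curves with normal crossings. A $(-1)$-curve meets at most two other components. Given a component of multiplicity one, all the others can be blown down. A line bundle on $Y$ is determined by its degrees on the components, and these are arbitrary. If they are nonnegative, the bundle is generated by its sections and has vanishing $H^1$ \cite[Theorem 12.1]{Lip}.

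\section{Deformations of the canonical model}\label{Sspace}

We will detect splitting by the following lemma.

\begin{lemma}\label{Ltop}
If a deformation does not split $X$, then the singular fibers of $X$ and $X_s$ have the same number of $(-2)$-curves, the same number of non-reduced components, and the same value of $K\cdot F_{\red}$.
\end{lemma}

\begin{proof}
The surface $X_s$ has one singular fiber, and its monodromy along $\partial\Delta$ is that of $X$. Matsumoto and Montesinos \cite{MM} proved that two relatively minimal degenerations of genus $g\ge2$ with conjugate monodromy in the mapping class group are topologically equivalent. That is, there is a homeomorphism of the total spaces that preserves orientations and takes fibers to fibers. Such a map preserves the components of the singular fiber, their multiplicities, geometric genera and intersection numbers, and the embedded topological types of the singular points of $F_{\red}$. It therefore preserves arithmetic genera, and by adjunction it preserves canonical degrees.
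\end{proof}

The involution of $X$ need not extend to the total space of a hyperelliptic deformation. It does extend after passing to canonical models.

\begin{lemma}\label{Lcanonical}
In a hyperelliptic deformation, the surfaces $\ol X_s$ form a flat family $\ol{\mc X}\to\Delta\times S$, on which the hyperelliptic involution acts holomorphically.
\end{lemma}

\begin{proof}
For $n\ge2$ we have $R^1f_*\omega_X^{n}=0$, since $K_X$ is relatively nef and big. Hence the direct images of $\omega^n$ on $\Delta\times S$ are locally free and commute with base change. They define $\ol{\mc X}$. The involution acts on each of them by a matrix that is holomorphic away from the discriminant curve. This matrix extends holomorphically over each slice $\Delta\times\{s\}$, because the involution acts on the minimal surface $X_s$. By Cauchy's formula in $t$, it is holomorphic on $\Delta\times S$.
\end{proof}

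Write $T^1$ for the direct sum of the spaces of first-order deformations of the singular points of $\ol X$. It is a finite-dimensional $\C\{t\}$-module with an action of $\iota$.

\begin{prop}\label{Pspace}
Let $X$ be a hyperelliptic degeneration. There are a ball $U$ about $0\in\C^k$, a flat family $\mc C\to U$ of curves with involution whose smooth fibers are hyperelliptic, and an arc $\gamma\colon(\Delta,0)\to(U,0)$ with $\ol X=\gamma^*\mc C$, having the following properties.
\begin{enumerate}[\upshape(a)]
\item Each deformation $\gamma_s$ of $\gamma$ gives, after a substitution $s\mapsto s^n$, a hyperelliptic deformation of $X$ with canonical models $\gamma_s^*\mc C$.
\item The canonical models in each hyperelliptic deformation of $X$ are of the form $\gamma_s^*\mc C$.
\item The map $\C^k\to(T^1/tT^1)^\iota$ that sends $u$ to the Kodaira--Spencer class of $(\gamma+su)^*\mc C$ is surjective.
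\end{enumerate}
Statements {\upshape(a)} and {\upshape(b)} also hold for any other degeneration whose canonical model is pulled back along an arc in $U$.
\end{prop}

\begin{proof}
Choose $n$ so that $\omega^n$ is very ample on $\ol F$ and has no $H^1$. A basis of $f_*\omega^n$ made of eigenvectors of $\iota$ embeds $\ol X$ equivariantly in $\P\times\Delta$, where $\P$ is a projective space with a linear involution. Let $U$ be a neighborhood of $[\ol F]$ in the fixed locus of $\iota$ on the Hilbert scheme of $\P$.

The curve $\ol F$ is a local complete intersection. Let $N$ be its normal bundle in $\P$. The tangent space of $U$ is $H^0(N)^\iota$, and the obstructions lie in $H^1(N)^\iota$. Since $N$ is also the restriction of the normal bundle of $\ol X$ in $\P\times\Delta$, there is an equivariant exact sequence
\[ T_{\P}|_{\ol F}\oplus\mc O_{\ol F}\,\partial_t\longrightarrow N\longrightarrow T^1/tT^1\longrightarrow0,\]
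where the last term is viewed as a skyscraper sheaf. Let $N'$ be the image of the first map. The Euler sequence gives $H^1(T_\P|_{\ol F})=0$. The sheaf $R^1f_*\mc O_X$ is locally free \cite[III.11]{BHPV}, and $\iota$ acts on it by $-1$, since it does so for $t\ne0$. The singularities of $\ol X$ are rational, so it follows that $H^1(\mc O_{\ol F})^\iota=0$. As $H^1$ is right exact on a curve, $H^1(N')^\iota=0$. Therefore $H^1(N)^\iota=0$, and $H^0(N)^\iota$ surjects onto $(T^1/tT^1)^\iota$. So we may take $U$ to be a ball, and (c) holds. After shrinking $U$, every fiber has $H^1(\mc O)^\iota=0$, so the smooth fibers are hyperelliptic.

The surfaces $\gamma_s^*\mc C$ form a deformation of $\ol X$ with relatively ample dualizing sheaf. A deformation of a rational double point has a simultaneous minimal resolution after a finite base change \cite{Bri}. Applying this at each singular point of $\ol X$ proves (a).

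The equivariant line bundle $\mc O(1)\otimes\omega^{-n}$ on $\mc C$ has an invariant trivialization on $\ol F$. This extends, because $H^1(\mc O_{\ol F})^\iota=0$. So, after shrinking $U$, every fiber of $\mc C$ is embedded by the complete system of $\omega^n$ and has $H^1(\omega^n)=0$. Given a hyperelliptic deformation of a degeneration pulled back from $U$, apply Lemma~\ref{Lcanonical} and extend the given eigenbasis of the direct image of $\omega^n$ from $s=0$ to $\Delta\times S$. This proves (b).
\end{proof}

\begin{corollary}\label{Cample}
If $X$ is a hyperelliptic atom, then $K_X$ is relatively ample.
\end{corollary}

\begin{proof}
Suppose that $\ol X$ has a singular point $P$. We claim that $(T^1)^\iota\ne0$. This is clear if $\iota P\ne P$. Otherwise, embed the germ at $P$ in $\C^3$ so that $\iota$ acts linearly and the equation $\varphi$ satisfies $\iota^*\varphi=\pm\varphi$. We need a nonzero element of $\mc O/(\varphi,\partial\varphi)$ that transforms by the same sign as $\varphi$. If the sign is $+$, take $1$. If it is $-$, take the Hessian determinant of $\varphi$, which transforms by $(-1)^3(\det\iota)^2=-1$. It generates the socle of $\mc O/(\partial\varphi)$, and $\varphi\in(\partial\varphi)$ because a rational double point is quasihomogeneous. This proves the claim.

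By Nakayama's lemma, $(T^1/tT^1)^\iota\ne0$. By Proposition~\ref{Pspace}, some hyperelliptic deformation is nontrivial to first order at a singular point of $\ol X$. In the miniversal deformation of a rational double point, the singularities of a noncentral fiber correspond to a proper subdiagram of the Dynkin diagram \cite{Slo}. Hence $X_s$ has fewer $(-2)$-curves than $X$. By Lemma~\ref{Ltop} the deformation splits $X$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{Tatoms} and~\ref{Tsplit}}\label{Satoms}

\subsection{Preliminary lemmas}
Let $Y\to\Delta$ be a genus zero fibration on a smooth surface. Let $B\subset Y$ be a smooth curve that has even degree on every component of $Y_0$, with $B\cdot Y_0\ge6$. Let $\pi\colon\widehat X\to Y$ be the double cover branched along $B$. Call a component $V$ of $Y_0$ \emph{special} if $V\subset B$ and $V^2=-2$, and let $X$ be obtained by contracting the $(-1)$-curves over the special components. When $(Y,B)$ comes from a hyperelliptic degeneration, this recovers that degeneration. The pullback of $K_X$ to $\widehat X$ is $\pi^*A$, where
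\[ A=K_Y+\tfrac12B-\tfrac12\sum_{V\text{ special}}V.\]
In particular, summing over the components of $Y_0$,
\begin{equation}\label{EKF}
K_X\cdot F_{\red}=\sum_{V\subset B}A\cdot V+2\sum_{C\not\subset B}A\cdot C.
\end{equation}

\begin{lemma}\label{Lample}
Suppose that each component of $Y_0$ not contained in $B$ is a $(-1)$-curve. Then $K_X$ is relatively ample if and only if conditions {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{Tatoms} hold.
\end{lemma}

\begin{proof}
We must decide when $A$ is positive on all nonspecial components. If $V\subset B$ is nonspecial and $V^2=-n$, then $n\ge4$ is even and $A\cdot V=n/2-2$. This is positive unless $n=4$.

Now let $C\not\subset B$ meet $\epsilon\le2$ special components. Then $2A\cdot C=B\cdot C-2-\epsilon$, and $B\cdot C$ is even. So $A\cdot C>0$ implies $B\cdot C\ge4$. The converse could fail only if $B\cdot C=4$ and $\epsilon=2$. In that case $Y_0=V+2C+V'$ and $B\cdot Y_0=4$, which is excluded.
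\end{proof}

\begin{lemma}\label{Lpersist}
Suppose that $F$ is irreducible with one node, or that {\upshape(i)--(iii)} hold. Then in any hyperelliptic deformation of $X$, with any number of parameters, $X_s$ has exactly one singular fiber, and it has the same type as $X$.
\end{lemma}

\begin{proof}
If $F$ is irreducible with one node, then $e(X)=1$ and nearby singular fibers are irreducible and nodal, so the assertion is clear.

Assume (i)--(iii). By Lemmas~\ref{Lample} and~\ref{Lcanonical}, the involution acts on $\mc X$, and its fixed locus is smooth over the parameter space. So the pairs $(Y_s,B_s)$ form a smooth family. The compact components of $B$ deform along with $B$. The other components of $Y_0$ are $(-1)$-curves, and they deform by Kodaira's stability theorem \cite{Kod}. The deformed curves form a connected configuration with the intersection matrix of $Y_0$. They therefore support a whole fiber of $Y_s$, and the horizontal part of $B_s$ is still transversal to them. So $X_s$ has a singular fiber of the same type as $X$. Its Euler number is $e(X)$, and thus there is no other singular fiber.
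\end{proof}

\begin{lemma}\label{Lminusone}
Let $X$ be a hyperelliptic atom, and let $C$ be a component of $Y_0$ not contained in $B$. Then $C^2\ge-1$.
\end{lemma}

\begin{proof}
Suppose that $C^2\le-2$, and put $D=(Y_0)_{\red}$. Since $Y$ is a blowup of $\P^1\times\Delta$, it is an open subset of a projective rational surface $W\to\P^1$ whose only singular fiber is $Y_0$. For $D'=D$ or $D'=D-C$, the group $H^2(W,T_W(-\log D'))$ is dual to $H^0(W,\Omega^1_W(\log D')\otimes K_W)$. The latter vanishes, as one sees by restricting to a general fiber. So deformations of $(W,D-C)$ are unobstructed \cite{Kaw}. Moreover, the sequence
\[0\to T_W(-\log D)\to T_W(-\log(D-C))\to N_C\to0\]
shows that their tangent space surjects onto $H^1(N_C)\ne0$. We obtain a one-parameter deformation $W_s$ in which all components of $D-C$ deform, while $C$ does not extend even to first order.

Line bundles on $W$ extend to this family, since $H^2(\mc O_W)=0$. The ruling extends, since $H^1(\mc O_W(Y_0))=0$. Let $Y_s$ be the part of $W_s$ over $\Delta$. As $B_{\hor}$ has nonnegative degree on every component of $Y_0$, we have $H^1(Y,\mc O(B_{\hor}))=0$, so $B_{\hor}$ also extends. This gives a smooth family $(Y_s,B_s)$. Taking double covers and contracting the curves over the special components, we get a hyperelliptic deformation of $X$.

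By hypothesis this deformation does not split $X$. A reducible fiber of $Y_s$ gives a singular fiber of $X_s$, so $W_s$ has only one reducible fiber. The components of that fiber, like those of $D$, form a basis of the orthogonal complement of the fiber class in $\Pic W_s=\Pic W$. They consist of the deformed components of $D-C$ and one more curve $C'\not\subset B_s$. We may assume that the class of $C'$ is the same for uncountably many $s$. By semicontinuity this class is effective on $W$, and it has a representative supported on $D$. Comparing the two bases gives
\[ [C']=[C+Z],\qquad Z\ge0\text{ supported on }D-C.\]

By Lemma~\ref{Ltop} and \eqref{EKF}, we have $A\cdot Z=0$. Corollary~\ref{Cample} then shows that $Z=\sum z_VV$, a sum over special components. These are disjoint $(-2)$-curves, so
\[0\le C'\cdot V=C\cdot V-2z_V\le1-2z_V.\]
Hence $Z=0$. The extension of $\mc O_W(C)$ thus has a nonzero section on every $W_s$. It therefore has a section over the family that is not divisible by $s$, and the zero locus of this section extends $C$. This is a contradiction.
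\end{proof}

\subsection{Proof of Theorem~\ref{Tatoms}}
Sufficiency is Lemma~\ref{Lpersist}. For necessity, let $X$ be a hyperelliptic atom.

Suppose first that $Y_0$ is irreducible. Then $Y=\P^1\times\Delta$, and $X$ is given by $y^2=p_t$ for an arc $p_t$ in the space of binary forms of degree $2g+2$. Let $\nu\ge1$ be the order of the discriminant of $p_t$ at $t=0$. The discriminant is a reduced polynomial, so along a general translate $p_t+sq$ it has $\nu$ distinct zeros. Hence $\nu=1$. So $p_0$ has one double root and no other multiple root, and $F$ is irreducible with one node.

Now suppose that $Y_0$ is reducible. Conditions (ii) and (iii) follow from Corollary~\ref{Cample} and Lemmas~\ref{Lminusone} and~\ref{Lample}. The curve $B_{\hor}$ is a disjoint union of discs, say $a$ of them, each meeting $Y_0$ in one point. If (i) fails, then $a<B_{\hor}\cdot(Y_0)_{\red}$. The linear system of $B_{\hor}$ has no base points, so we may move $B_{\hor}$ in a pencil to a curve $B'$ transversal to $(Y_0)_{\red}$. Keeping $Y$ and the rest of $B$ fixed, this defines a hyperelliptic deformation of $X$, and the fiber over $t=0$ stays singular. The curve $B'$ has Euler characteristic $a$ and has more than $a$ points over $t=0$. By Riemann--Hurwitz, $B'\to\Delta$ is ramified over some $t\ne0$. This gives a second singular fiber, a contradiction. \qed

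\subsection{Proof of Theorem~\ref{Tsplit}}
Keep the notation of Proposition~\ref{Pspace}, and let $\mc D\subset U$ be the locus of singular fibers. Near $0$ it has pure codimension one. Indeed, suppose that it had higher codimension at a point $u$ close to $0$. The arc $\gamma+u$ defines a degeneration at $t=0$. A general translate of this arc would miss $\mc D$ near $t=0$, contradicting the positivity of the Euler number.

Let $\delta$ be a reduced equation for $\mc D$, and let $\nu$ be the order of $\delta\circ\gamma$ at $0$. The map $(t,u)\mapsto\gamma(t)+u$ is a submersion, so $\delta(\gamma(t)+u)$ is reduced, and its Weierstrass polynomial in $t$ has nonzero discriminant. Thus for general $u$ and all small $s\ne0$, the function $\delta\circ(\gamma+su)$ has $\nu$ simple zeros. A simple zero remains a single zero when the arc is deformed. The same reasoning applies at nearby points of $U$. By Proposition~\ref{Pspace}(a) and (b), a degeneration defined by an arc in $U$ is therefore a hyperelliptic atom exactly when $\delta$ has a simple zero along that arc. This proves existence.

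For uniqueness, let $\gamma'_s$ and $\gamma''_s$ correspond to two deformations with atomic pieces. They are restrictions of the two-parameter family $\gamma'_{s'}+\gamma''_{s''}-\gamma$. The parameters for which $\delta$ has $\nu$ simple zeros form the complement of a proper analytic subset of a bidisc, which is connected. On this set the types of the $\nu$ singular fibers are locally constant, by Theorem~\ref{Tatoms} and Lemma~\ref{Lpersist}. \qed

\section{Proof of Theorem~\ref{Tmorse}}\label{Smorse}

\subsection{Preliminary lemmas}
From now on, deformations need not be hyperelliptic. Say that two degenerations, possibly of different genera, are \emph{locally isomorphic} if the critical loci of their maps to $\Delta$ have neighborhoods that are isomorphic over $\Delta$.

\begin{lemma}\label{Llocal}
If $X$ and $X'$ are locally isomorphic, then $e(X)=e(X')$. If moreover $X'$ is Morsifiable, then so is $X$.
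\end{lemma}

\begin{proof}
The complement of the critical locus in $F'$ is a smooth curve with finitely many punctures. Choose a small annulus about each puncture, inside the common neighborhood. These annuli cut both $X$ and $X'$ into the same inner part and an outer part, and on the outer part the fibration is differentiably trivial. So the Euler numbers agree.

Let $\mc X'$ be a deformation of $X'$. The map $\mc X'\to\Delta\times S$ is a submersion along each annulus. An annulus has a Stein neighborhood, so its coordinate extends to a holomorphic function on a neighborhood in $\mc X'$. After shrinking, this identifies the neighborhood with the product of an annulus and $\Delta\times S$. Along these products, glue the inner part of $\mc X'$ to the outer part of $X\times S$. We get a deformation of $X$ whose pieces are locally isomorphic to those of $\mc X'$. Being Morse is preserved by local isomorphism, so the lemma follows by induction on $e(X)$.
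\end{proof}

The next lemma is standard.

\begin{lemma}\label{Lnodal}
Suppose that $K_X$ is relatively ample, and that $F$ is a reduced nodal curve or twice such a curve. Then $X$ is Morsifiable.
\end{lemma}

\begin{proof}
In the first case $F$ is stable, and $X$ is induced by an arc $\gamma$ in the Kuranishi space of $F$. This space is smooth, and the smoothing parameters $u_P$ of the nodes $P$ are part of a coordinate system. Each $u_P\circ\gamma$ has a simple zero because $X$ is smooth. A general translation of $\gamma$ separates these zeros.

In the second case, the normalized base change $t=\tau^2$ is an \'etale double cover $\widetilde X\to X$ with stable central fiber. The covering involution $\sigma$ acts on the Kuranishi space of this fiber. Choose coordinates in which it acts linearly and $u_P\circ\sigma=u_{\sigma P}$. The classifying arc satisfies $\gamma(-\tau)=\sigma\gamma(\tau)$, so $u_P(\gamma(\tau))=a_P\tau+\cdots$ with $a_{\sigma P}=-a_P\ne0$. Replace $\gamma$ by $\gamma+sc$, for a general $\sigma$-invariant vector $c$. The zero of $u_P$ moves to $\tau=-su_P(c)/a_P+O(s^2)$, and these points are distinct and nonzero. The total space stays smooth, and $\sigma$ still acts freely. In the quotient, the fiber over $t=0$ is twice a smooth curve, and each other singular fiber has one node.
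\end{proof}

\begin{lemma}\label{Lbound}
In Construction~\ref{Ctree}, suppose that $\Phi$ is non-reduced and that no component of multiplicity one carries a leaf. Then $g\ge35$.
\end{lemma}

\begin{proof}
Consider the dual tree of $\Phi$, and call a connected component of the subgraph on the vertices with $m_v\ge2$ a \emph{block}. Every block is adjacent to exactly two vertices of multiplicity one, and the path between these contains a vertex of multiplicity two. Indeed, a block is created by blowing up the intersection of two components of multiplicity one, and later blowups preserve both properties.

Form the forest whose vertices are the blocks and the vertices of multiplicity one adjacent to them, joined by these adjacencies. Pick two distinct ends $v,v'$ of one of its trees. They are vertices of multiplicity one. The vertex $v$ has exactly one neighbor $w$ with $m_w\ge2$, and it has no leaves. Since
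\[ n_v=\sum_{w''\text{ adjacent to }v}(1+m_{w''})\]
is even, $m_w$ is odd, so $m_w\ge3$. In the same way $v'$ has a neighbor $w'$ with $m_{w'}\ge3$.

The path from $v$ to $v'$ has the form $v,w,\dots,w',v'$ and contains a vertex of multiplicity two. So $w$ and $w'$ are distinct and not adjacent. Each has at least two neighbors, so $n_w,n_{w'}\ge3$, and hence $n_w,n_{w'}\ge6$. Applying \eqref{Evertex} to $w$ and $w'$ in \eqref{Egenus} gives $2g+2\ge72$.
\end{proof}

\subsection{Splitting an atom along a reduced component}

\begin{prop}\label{Ppeel}
Let $X$ arise from Construction~\ref{Ctree}, and suppose that some $v$ with $m_v=1$ and $n_v\ge6$ carries a leaf. Then $X$ is split by a deformation each of whose pieces is locally isomorphic to a hyperelliptic degeneration with a component of multiplicity one.
\end{prop}

\begin{proof}
Let $C$ be such a leaf. Blow down all components of $Y_0$ except $V_v$, to obtain $\P^1\times\Delta$. Choose the coordinate $x$ on $\P^1$ so that $C$ maps to $(\infty,0)$. Let $\Theta$ and $E$ be the curves of $X$ over $V_v$ and $C$. They have multiplicities $2$ and $1$ in $F$, and they cross at one point $Q$. No other component meets $E$. Near $Q$ there are coordinates $(z,w)$ with
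\[ w=1/x,\qquad t=z^2w.\]
Fix $\rho>0$ so small that these are valid for $|z|,|w|<2\rho$. We also require that, over $t=0$, neither the centers of the blowups nor the image of $B_{\hor}$ meet the set $1/(2\rho)\le|x|<\infty$.

For small $s$ we define a surface $X_s$ with a function $T$ from three charts:
\begin{enumerate}[(I)]
\item the subset $|x|<1/\rho$ of $X$, with $T=t-s^2x$;
\item the bidisc $|z'|,|w'|<2\rho$, with $T=(z')^2w'-2sz'$;
\item a neighborhood in $X$ of the curve obtained from $E$ by removing the disc $|z|\le\rho$ about $Q$, with $T=t$.
\end{enumerate}
Restrict each chart to $|T|<\varepsilon$, where $\varepsilon$ is small. Glue (I) to (II) over $\rho<|w'|<2\rho$ by $(z',w')=(z+s/w,\,w)$. Glue (II) to (III) over $\rho<|z'|<2\rho$ by $(z,w)=(z',\,w'-2s/z')$. The functions $T$ agree, because
\[ (z+s/w)^2w-2s(z+s/w)=z^2w-s^2/w,\qquad (z')^2(w'-2s/z')=(z')^2w'-2sz'.\]
For small $s$ and $\varepsilon$, the two overlaps are disjoint families of annuli. So we obtain a deformation of $X$. If $s\ne0$, then $T$ has no critical points in charts (II) and (III). Its critical locus thus lies in the part $|x|\le1/(2\rho)$ of chart (I).

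We first show that the deformation splits $X$. A non-reduced component of a fiber of $T$ is a compact curve in chart (I). It is therefore a component $\Gamma\ne\Theta$ of $F$, and $x$ takes a constant value $x_\Gamma$ on it. Its multiplicity in the new fiber is the order of $t-s^2(x-x_\Gamma)$ along $\Gamma$. For all small $s\ne0$, this is at most the order of $t$. So $\Gamma$ was already non-reduced in $F$. Since $\Theta$ is non-reduced in $F$, the number of non-reduced components has dropped, and Lemma~\ref{Ltop} applies.

It remains to identify the pieces. Chart (I) is the minimal resolution of a normal surface $y^2=t\,p(x,t)$, where $p$ defines the image of $B_{\hor}$. In the coordinates $(x,T)$ this surface is
\[ y^2=G(x,T),\qquad G=(T+s^2x)\,p(x,T+s^2x).\]
Fix $s\ne0$ and a critical value $c$ of $T$. The function $G(x,c)$ is not identically zero, so it has no zero on $|x|=R$ for some $R$ with $1/(2\rho)<R<1/\rho$. For $|x|\le R$ and $T$ near $c$, write $G$ as a unit times a polynomial $P(x,T)$ that is monic in $x$. Choose a polynomial $q(x)$ of degree $5$ or $6$, with simple roots outside $|x|\le R$, so that $Pq$ has even degree.

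Let $X'$ be the minimal resolution of the family of hyperelliptic curves $y^2=P(x,T)q(x)$ near $T=c$. The strict transform of the fiber over $c$ is reduced and irreducible of positive genus. So $X'$ is relatively minimal and has a component of multiplicity one. Its critical locus lies over $|x|<R$. Units on this disc have square roots, so over it $X'$ is isomorphic to $X_s$, compatibly with $T$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{Tmorse}]
Suppose first that $F$ has a component of multiplicity one. We argue by induction on $e(X)$, treating all genera at once.

If $X$ is not a hyperelliptic atom, split it by a hyperelliptic deformation. The map $\mc X\to\Delta\times S$ is a submersion at a general point of the reduced component, so every piece again has a component of multiplicity one. The pieces have smaller Euler number and are Morsifiable by induction.

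If $X$ is an atom, apply Corollary~\ref{Clist}. Cases (a) and (b) are covered by Lemma~\ref{Lnodal}. In case (c), the curves over the $V_v$ and over the edges have multiplicity at least two. So there is a leaf on some $v$ with $m_v=1$. If $n_v=2$, then $\Phi$ is irreducible with two leaves, and $X$ is Morse. Otherwise Proposition~\ref{Ppeel} splits $X$. Each piece is locally isomorphic to a hyperelliptic degeneration that has a component of multiplicity one and smaller Euler number. By induction and Lemma~\ref{Llocal}, the pieces are Morsifiable.

Now suppose that $g\le34$. By Theorem~\ref{Tsplit} and the case just proved, we may assume that $X$ is an atom with no component of multiplicity one. It then arises from Construction~\ref{Ctree}, and no $v$ with $m_v=1$ carries a leaf. By Lemma~\ref{Lbound}, the fiber $\Phi$ is reduced. So there are no leaves, and $F$ is twice a reduced nodal curve. Lemma~\ref{Lnodal} finishes the proof.
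\end{proof}

\end{document}
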